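# Exact Thickness Laws for the Magnonic Casimir Effect in Ferrimagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confining magnons to a film shifts their zero-point energy. For ferrimagnets such as yttrium iron garnet (YIG), this magnonic Casimir energy has been computed from an assumed dispersion with an adjustable exponent, which decides its power law, sign and size. We derive all three from the spin Hamiltonian within linear spin-wave theory, keeping exchange, dipolar interactions and real surfaces. For every stable, gapped film ordered collinearly along an in-plane axis, we prove that the Casimir energy per area behaves as $-A/L^2$ at large thickness $L$, with an explicit $A>0$. For an isotropic ferrimagnet, $A$ depends only on the field and the magnetization. It is nonmonotonic in the field, so the Casimir magnetization changes sign. In the continuum dipole-exchange model we also prove that thin films obey a logarithmic law, and we find its exact coefficient.

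---

*Introduction.*—Insulating magnets carry spin without Joule heating, and YIG is the standard material for doing so. Their ground states also contain zero-point motion of magnons. As with photons between mirrors, boundaries change the energy of this motion.

Nakata and Suzuki [1] studied this effect in antiferromagnetic and ferrimagnetic films by lattice regularization. For ferrimagnets they modified the Kalinikos–Slavin dispersion [2] by a phenomenological term $|k_z|^l$ and imposed $k_z=\pi n/L$. Numerically they found $E_{\rm Cas}\propto L^{-l}$, with opposite signs for $l=1.9$ and $l=2.1$, and a strongly suppressed value at $l=2$ (see also Ref. [3]). Later work treated damped antiferromagnets [4] and moiré ladders [5] without dipolar interactions. To our knowledge, the exponent, sign and amplitude for a dipolar film have remained undetermined.

A separate tradition treats matter as a local continuum. Lifshitz theory [6,7] has been extended to magnetic permeabilities [8], magnetic metal films [9] and nonreciprocal media [10], and it has been related to arrays of electric oscillators [11]. It suggests an $L^{-2}$ law, and our Eq. (4) has the Lifshitz form. That theory, however, omits the exchange stiffness and the lattice.

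Here we treat the full spin-wave Hamiltonian of the film, with no assumed dispersion. We prove the $L^{-2}$ law on the lattice, obtain its field dependence, and show that exchange replaces it by a logarithm in thin films. The proofs are in the Supplemental Material (SM). We use Gaussian units with $\hbar=k_B=1$.

*Magnetic films.*—Consider a crystal with $p$ spins per cell and cell volume $v_c$, cut into layers of height $a$ along $z$. The film has $N$ layers, so $L=Na$. Its Hamiltonian is

$$
\mathcal H=\sum_{i<j}\mathbf S_i\cdot\big[J_{ij}+\gamma_i\gamma_j\mathsf T(\mathbf r_{ij})\big]\mathbf S_j-H\sum_i\gamma_iS_i^y+\mathcal H_{\rm an},\tag{1}
$$

where $\mathsf T=-\nabla\nabla r^{-1}$, $\gamma_i>0$, the exchange has finite range, and $\mathcal H_{\rm an}$ is a single-ion anisotropy. Exchange and anisotropy may be modified in a fixed number of layers at each surface.

We expand about a periodic stationary state $\mathbf S_i=\sigma_iS_i\hat y$ with $\sigma_i=\pm1$. The variables $u_i=(S_i^x,S_i^z)/\sqrt{S_i}$ have the commutator matrix $-i\Sigma$, where

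$$\Sigma=\bigoplus_i\sigma_i\hat\epsilon,\qquad \hat\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

At in-plane wave vector $\mathbf k$, the quadratic Hamiltonian is given by a $2pN\times2pN$ Hermitian matrix $K_N(\mathbf k)$. We assume that the state is stable and gapped:

$$K_N(\mathbf k)\ge\Delta>0\quad\text{for all }\mathbf k\text{ and all large }N.\tag{S}$$

Section VI of the SM verifies (S) for unfrustrated magnets with sufficient easy-axis anisotropy. It also does so for isotropic ferrimagnets with strong exchange in a positive field.

Let $\omega_j(\mathbf k)$ be all the magnon energies of the film, surface modes included. We define

$$
E_0(N)=\frac12\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\sum_j\omega_j(\mathbf k)=Ne_b+e_s+E_{\rm Cas}(N),\tag{2}
$$

where the constants $e_b$ and $e_s$ are fixed by $E_{\rm Cas}\to0$. Their existence is part of Theorem 1. Real surfaces require the constant $e_s$ in addition to the bulk subtraction of Ref. [1].

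Let $K_\Gamma$ be the bulk Hessian at zero wave vector, approached along $\hat y$. Let $U$ be the $2p\times2$ matrix with blocks $\gamma_i\sqrt{S_i}\,\mathbb 1_2$. The bulk susceptibility at imaginary frequency is the real matrix

$$
\boldsymbol\chi(\xi)=\frac{4\pi}{v_c}U^T(K_\Gamma+\xi\Sigma)^{-1}U=\begin{pmatrix}\chi_x&\chi_s+g\\ \chi_s-g&\chi_z\end{pmatrix}.\tag{3}
$$

Write $c=k_x/k$, and let $\langle\cdots\rangle$ be the average over the direction of $\mathbf k$. Define

$$
\mu=1+\chi_z,\qquad \eta=\sqrt{\mu(1+c^2\chi_x)-c^2\chi_s^2},\qquad R=\frac{(\eta-1)^2+c^2g^2}{(\eta+1)^2+c^2g^2}.
$$

**Theorem 1.** *Under (S), as $N\to\infty$,*

$$
E_{\rm Cas}=-\frac{A}{L^2}+o(L^{-2}),\qquad A=\frac1{16\pi^2}\int_0^\infty d\xi\,\Big\langle\frac{\mu^2}{\eta^2}\,{\rm Li}_3(R)\Big\rangle>0 .\tag{4}
$$

*The Casimir pressure $-[E_{\rm Cas}(N+1)-E_{\rm Cas}(N)]/a$ equals $-2A/L^3+o(L^{-3})$. The Casimir moment per area, $-\partial_HE_{\rm Cas}$, equals $L^{-2}\partial_HA+o(L^{-2})$. If the dipolar term is removed and (S) holds, $E_{\rm Cas}$ is exponentially small in $N$.*

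The exponent is therefore exactly 2, and the pressure in thick films is attractive. The amplitude is independent of the surface couplings. Within this class of Hamiltonians, neither an exponent $l\ne2$ nor a repulsive tail can occur.

*Antiferromagnets.*—Take a cubic two-sublattice antiferromagnet at $H=0$, with exchange field $\omega_E$ and easy-axis anisotropy field $\omega_A$. Put $\Omega=8\pi\gamma^2S/v_c$. Then $K_\Gamma$ has the eigenvalue $\omega_A$ on staggered vectors and $\omega_+=2\omega_E+\omega_A-\Omega/3$ on uniform ones. Since $\Sigma$ exchanges these two subspaces, Eq. (3) gives $g=\chi_s=0$ and

$$\chi_x=\chi_z=\frac{\chi_\perp\omega_0^2}{\omega_0^2+\xi^2},\qquad \omega_0^2=\omega_+\omega_A,\qquad\chi_\perp=\frac{\Omega}{\omega_+}.$$

For small $\chi_\perp$ we have $R\simeq\chi_z^2(1+c^2)^2/16$. With $\langle(1+c^2)^2\rangle=19/8$, this gives

$$A=\frac{19}{8192\pi}\,\chi_\perp^2\,\omega_0\,[1+O(\chi_\perp)].\tag{5}$$

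A gapped antiferromagnet thus keeps a weak power-law tail, which the exchange-only model of Ref. [1] does not contain.

*Ferrimagnets.*—We call a ferrimagnet *isotropic* if all spins have the same $\gamma$ and the uniform bulk energy is rotation invariant, apart from the Zeeman and macroscopic demagnetizing terms. Without bulk single-ion anisotropy, this holds for CsCl- and NaCl-type lattices, whose local dipolar field is the Lorentz field. It also holds for the simple cubic block-spin model of YIG [12].

Put $h=\gamma H>0$ and $\omega_M=4\pi\gamma M_s>0$. A rigid rotation is described by the matrix $\Theta$ with blocks $\sigma_i\sqrt{S_i}\,\mathbb 1_2$, and only the Zeeman term resists it. Hence $(K_\Gamma+\xi\Sigma)\Theta=U(h+\xi\hat\epsilon)/\gamma$, and Eq. (3) becomes the Polder tensor:

$$
\chi_x=\chi_z=\frac{\omega_Mh}{h^2+\xi^2},\qquad |g|=\frac{\omega_M\xi}{h^2+\xi^2},\qquad\chi_s=0.\tag{6}
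$$

The exchange constants and the optical magnons drop out exactly.

**Corollary.** *For an isotropic ferrimagnet, $A/\omega_M$ is a universal function of $h/\omega_M$. For $h\ll\omega_M$,*

$$
A=A_0+\frac{\zeta(3)}{32\pi^2}\sqrt{h\omega_M}\,\ln\frac{\omega_M}{h}+O\big(\sqrt{h\omega_M}\big),\tag{7}
$$

$$
A_0=\frac{\omega_M}{32\pi^2}\Big(8-8\ln2+4\ln^22-\frac{\pi^2}{3}\Big)\approx3.44\times10^{-3}\,\omega_M .\tag{8}
$$

*For $h\gg\omega_M$,*

$$
A=\frac{35}{8192\pi}\frac{\omega_M^2}{h}\,[1+O(\omega_M/h)].\tag{9}
$$

*In particular, $A$ has a maximum at a positive field, and $\partial_HA$ takes both signs.*

At $h=0$ the mode condition is $Re^{-2kL}=1$ with $\xi^2=-\omega^2$. It gives the Damon–Eshbach branch [13],

$$\omega=\tfrac12\omega_M|c|\sqrt{1-e^{-2kL}},$$

whose zero-point energy accounts for all of $A_0$. Reference [1] argued that surface modes cannot contribute. They do, because their frequencies depend on $L$.

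We next turn to thin films, where exchange suppresses variations across the thickness. For this regime we use the standard continuum dipole-exchange model with free surfaces [2]:

$$
K=\hat a+\omega_M\mathcal N,\qquad \hat a=h+D(k^2-\partial_z^2),\qquad\Sigma=\hat\epsilon.\tag{10}
$$

Here $\hat a$ has Neumann conditions on $[0,L]$. The operator $\mathcal N$ is the restriction to $[0,L]$ of the demagnetizing tensor $(k_x,q)^T(k_x,q)/(k^2+q^2)$, where $q$ is the wave number along $z$. All thickness modes and their couplings are retained.

Let $e(\mathbf k,L)$ be the ground-state energy of the normal-ordered Hamiltonian, and let $e_\infty(\mathbf k)$ be the corresponding bulk energy per length. The surface term cancels in the difference

$$
E_{\rm Cas}(L)-E_{\rm Cas}(L')=\lim_{\Lambda\to\infty}\int_{k<\Lambda}\frac{d^2k}{(2\pi)^2}\big[e(\mathbf k,L)-e(\mathbf k,L')-(L-L')e_\infty(\mathbf k)\big].
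$$

**Theorem 2.** *Fix $h,D,\omega_M>0$ and the ratio $L/L'$. As $L\to0$,*

$$
E_{\rm Cas}(L)-E_{\rm Cas}(L')\to\kappa\,\frac{\omega_M^2}{D}\ln\frac{L}{L'},\qquad\kappa=\frac{71}{1024\pi}-\frac{43}{384\pi^2}\approx0.0107 .\tag{11}
$$

No expansion in $\omega_M/h$ is assumed. The energy again decreases as the film is thinned, but now logarithmically and with a coefficient independent of the field. A local theory contains no length scale and cannot produce this law.

*Proposal for experimental observation.*—We use the YIG parameters quoted in Ref. [1]: $\omega_M=20.3\ \mu$eV, $h=8.10\ \mu$eV, $D/a^2=3.38$ meV and $a=1.24$ nm. They give $A_0=70$ neV and $\kappa\omega_M^2a^2/D=1.3$ neV. If the acoustic gap of $2.14$ meV adopted there is modeled as an extra field, Eq. (9) gives $A=0.26$ neV.

The thick-film energy per surface cell is $-A/N^2$. It is far below the $1$–$10\ \mu$eV obtained in Ref. [1] with $l\ne2$, so direct detection of the zero-point term will be difficult. Dimensional analysis places the crossover between the two laws near $\sqrt{D/(h+\omega_M)}\approx13$ nm.

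Temperature enlarges the signal. For harmonic magnons, Theorem 1 also holds for the free energy, with $\int_0^\infty d\xi$ replaced by $2\pi T\sum'_{n\ge0}$ at $\xi=2\pi nT$. The prime halves the $n=0$ term. For $T\gg h+\omega_M$ that term dominates, and

$$A\simeq\frac{T}{16\pi}\Big\langle\frac{\mu^2}{\eta^2}{\rm Li}_3(R)\Big\rangle_{\xi=0}.$$

The signature to seek is a moment per area $L^{-2}\partial_HA$, on top of the bulk and surface moments. Its field dependence has no free parameter.

*Conclusion.*—We have determined the exponent, sign and amplitude of the magnonic Casimir energy from the spin Hamiltonian. Thick gapped films obey an attractive $L^{-2}$ law, whose amplitude is universal and nonmonotonic in the field for isotropic ferrimagnets. Thin films obey a logarithmic law with an exact coefficient. These results hold within linear spin-wave theory and magnetostatics. We have not treated magnon interactions or determined the full crossover between the two laws.

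### References

[1] K. Nakata and K. Suzuki, *Magnonic Casimir Effect in Ferrimagnets*, arXiv:2205.13802.
[2] B. A. Kalinikos and A. N. Slavin, J. Phys. C **19**, 7013 (1986).
[3] K. Nakayama and K. Suzuki, arXiv:2204.12032.
[4] K. Nakata and K. Suzuki, npj Spintronics **2**, 11 (2024).
[5] A. Roldan *et al.*, arXiv:2611.14809.
[6] E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956).
[7] N. G. van Kampen, B. R. A. Nijboer, and K. Schram, Phys. Lett. A **26**, 307 (1968).
[8] P. Richmond and B. W. Ninham, J. Phys. C **4**, 1988 (1971).
[9] G. L. Klimchitskaya and V. M. Mostepanenko, arXiv:1606.07746.
[10] S. Fuchs *et al.*, arXiv:1707.04577.
[11] M. J. Renne, Physica **53**, 193 (1971).
[12] A. Kreisel, F. Sauli, L. Bartosch, and P. Kopietz, Eur. Phys. J. B **71**, 59 (2009).
[13] R. W. Damon and J. R. Eshbach, J. Phys. Chem. Solids **19**, 308 (1961).
[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
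[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 9.
[16] F. Gesztesy and K. A. Makarov, Integr. Equ. Oper. Theory **47**, 457 (2003).

---

# Supplemental Material

Sections I–III prove Theorem 1, Sec. IV proves the Corollary, and Sec. V proves Theorem 2. Section VI treats stability. In the lattice sections we set $a=1$ and write matrices in blocks labeled by layers $n,m$. The positive constants $C$ and $\varepsilon$ may change between lines and do not depend on $N$, $\mathbf k$ or $\xi$.

## I. The film Hessian

For sites in different layers, separated by $(\boldsymbol\rho,z)$, Poisson summation gives the in-plane transform of $\mathsf T$ as

$$
\frac{2\pi}{v_c}\sum_{\mathbf G}e^{i\mathbf G\cdot\boldsymbol\rho}\,\frac{e^{-|\mathbf k+\mathbf G||z|}}{|\mathbf k+\mathbf G|}\,\mathbf b\mathbf b^T,\qquad\mathbf b=\big(\mathbf k+\mathbf G,\ i|\mathbf k+\mathbf G|\,{\rm sgn}\,z\big).
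$$

Let $V$ be the contribution of $\mathbf G=0$, with $V_{nn}=0$, and put $Z=K-V$. For $n\ne m$,

$$
V_{nm}=\frac{4\pi k}{v_c}U\mathcal V(k(n-m))U^T+O(k^2e^{-k|n-m|}),\tag{S1}
$$

$$\mathcal V(y)=\tfrac12e^{-|y|}f_{{\rm sgn}\,y}f_{{\rm sgn}\,y}^T,\qquad f_\pm=(c,\pm i)^T.$$

We use three facts.

**(a)** The terms with $\mathbf G\ne0$ decay exponentially, and sums within a layer converge absolutely. Hence $\|Z_{nm}\|\le Ce^{-\varepsilon|n-m|}$. The difference $Z(\mathbf k)-Z(0)$ obeys the same bound with a prefactor that vanishes as $k\to0$. Since $Z_N(0)=K_N(0)$, there is a $k_0>0$ such that $Z_N\ge\Delta/2$ for $k<k_0$.

**(b)** $K_N$ is the restriction to the film of $K_\infty+W^L+W^R$. Here $K_\infty$ is translation invariant. Each $W$ is attached to one surface, is independent of $N$, and satisfies $\|W_{nm}\|\le Ce^{-\varepsilon(n+m)}$ with layers counted from that surface.

Indeed, the static field is the bulk field minus the fields of the two missing half-spaces. These decay exponentially, because the $\mathbf G=0$ term vanishes at $k=0$. For the same reason, the classical energy and the operator-ordering constant are affine in $N$ up to exponentially small terms.

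**(c)** At $c=0$ we have $\int\mathcal V\,dy=-\hat z\hat z^T$. The definition of $K_\Gamma$ therefore gives

$$\sum_n(Z_\infty)_{n0}\big|_{k=0}=K_\Gamma+\frac{4\pi}{v_c}U\hat z\hat z^TU^T.\tag{S2}$$

Trial vectors deep inside thick films show that $K_\Gamma\ge\Delta$. The symmetric part of $\boldsymbol\chi$ is then positive definite. Thus $\eta>1$ and $0<R<1$.

## II. Separation of the Casimir energy

Put $X(\xi)=K+\xi\Sigma$. The eigenvalues of $i\Sigma K_N(\mathbf k)$ are $\omega_j(\mathbf k)$ and $-\omega_j(-\mathbf k)$. Using $\int_0^\infty\ln(1+\omega^2/\xi^2)\,d\xi=\pi\omega$, we obtain

$$
E_0=\int_0^\infty\frac{d\xi}{2\pi}\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}F_N,\qquad F_N=\frac12\sum_\pm{\rm Tr}\ln\frac{X(\pm\xi)}{\xi}=\ln\Big|\det\frac{X(\xi)}{\xi}\Big|.\tag{S3}
$$

Let $w(n)=e^{-\varepsilon|n|}+ke^{-\varepsilon k|n|}$. Call a matrix $Y$ *local* if $\|Y_{nm}\|\le Cw(n-m)$. Since $\sum_nw(n)\le C$, we have $(w*w)(n)\le Cw(n/2)$. Products of local matrices are therefore local, with a smaller $\varepsilon$.

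**Lemma 1.** *Let $K$ be a convex combination of film Hessians, each padded with $\Delta\mathbb 1$ on the layers it does not occupy. Then $G=X^{-1}$ is such that $(1+|\xi|)G$ is local.*

*Proof.* We use the Combes–Thomas method [14]. The Hermitian part of $X$ is at least $\Delta$, and $\|K\|\le C$. So $\|G\|\le C/(1+|\xi|)$.

Fix $m$ and put $\varphi_n=|n-m|$. By the Schur test, conjugation with $e^{\varepsilon k\varphi}$ changes $K$ by at most $C\varepsilon$ in norm. For small $\varepsilon$, therefore,

$$\|e^{\varepsilon k\varphi}Ge^{-\varepsilon k\varphi}\|\le C/(1+|\xi|).\tag{S4}$$

This proves the claim for $k\ge k_0$.

For $k<k_0$, apply the same argument to $G_Z=(Z+\xi\Sigma)^{-1}$ with the weight $e^{\varepsilon\varphi}$. It gives $\|(G_Z)_{nm}\|\le Ce^{-\varepsilon|n-m|}/(1+|\xi|)$. Now write

$$G=G_Z-G_ZVG_Z+G_Z(VGV)G_Z .$$

Column $m$ of $V$, weighted by $e^{\varepsilon k\varphi}$, has norm at most $C\sqrt k$. Row $n$, weighted by $e^{-\varepsilon k\varphi}$, has norm at most $C\sqrt k\,e^{-\varepsilon k|n-m|}$. By Eq. (S4), $VGV$ is local, and the claim follows. ∎

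**Lemma 2.** *For $k>0$ we have $F_N=Nf_b+f_s+r_N$, where $f_b$ and $f_s$ do not depend on $N$, and*

$$|r_N|\le\frac{Ce^{-\varepsilon kN}}{1+\xi^2}.\tag{S5}$$

*Proof.* Work on the layers $0,\dots,N+1$. For $s,t\in\{0,1\}$, let $K^{st}$ be the padded Hessian of the film occupying layers $1-s,\dots,N+t$. Interpolate bilinearly in $s,t\in[0,1]$. The padding cancels in the mixed difference, so

$$
\delta_N:=F_{N+2}-2F_{N+1}+F_N=\frac12\sum_{\pm\xi}\int_0^1\!\!\int_0^1ds\,dt\,\big[{\rm Tr}\,G\,\partial_s\partial_tK-{\rm Tr}\,G\,\partial_sK\,G\,\partial_tK\big].
$$

By (b), $\|(\partial_sK)_{nm}\|\le Cw(n)w(m)$. The mirror-image bound holds for $\partial_tK$. Lemma 1 then bounds the second trace by $Cw(N)^2/(1+\xi^2)$.

The matrix $\partial_s\partial_tK$ has the two corner blocks $(0,N+1)$ and $(N+1,0)$, each of size at most $Cw(N)$. Its other blocks have total size at most $Ce^{-\varepsilon N}$. Write

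$$G=G_0+G_0(1-K)G,\qquad G_0=(1+\xi\Sigma)^{-1}.$$

The matrix $G_0$ is on-site, and $G_0(\xi)+G_0(-\xi)=2/(1+\xi^2)$. The remaining term is local after multiplication by $1+\xi^2$. Altogether,

$$|\delta_N|\le C\,\frac{e^{-\varepsilon N}+k^2e^{-\varepsilon kN}}{1+\xi^2}.\tag{S6}$$

Set $r_N=\sum_{j\ge0}(j+1)\delta_{N+j}$. Its second difference is $\delta_N$, so $F_N-r_N$ is affine in $N$. Summing Eq. (S6), with $k$ bounded, gives Eq. (S5). ∎

Both $F_N$ and $r_N$ are integrable, and hence so are $f_b$ and $f_s$. This proves Eq. (2), with $E_{\rm Cas}$ equal to the integral of $r_N$.

If $V$ is absent, the same proof works with $w(n)=e^{-\varepsilon|n|}$ and gives $|r_N|\le Ce^{-\varepsilon N}/(1+\xi^2)$. This proves the last assertion of Theorem 1. It also shows that $\ln|\det(Z_N+\xi\Sigma)|$ is affine in $N$ up to $O(e^{-\varepsilon N})$ for $k<k_0$.

## III. The thick-film limit

Fix $\xi$ and $c$, and let $k\to0$ with $kN\to x>0$. In terms of the regularized determinant $\det_2(1+Y)=\det[(1+Y)e^{-Y}]$,

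$$
\ln|\det X|=\ln|\det(Z_N+\xi\Sigma)|+{\rm Re\,Tr}\,G_ZV+\ln|{\det}_2(1+G_ZV)| .\tag{S7}
$$

**Reduction to an integral operator.** Let $\Gamma=(Z_\infty+\xi\Sigma)^{-1}$, and let $\Pi$ project onto the film. Then

$$\Pi\Gamma\Pi-G_Z=G_Z\big[(W^L+W^R)\Pi\Gamma\Pi-\Pi Z_\infty(1-\Pi)\Gamma\Pi\big].$$

The right side decays exponentially away from the surfaces, so the sum of its block norms is bounded uniformly in $N$. Replacing $G_Z$ by $\Pi\Gamma\Pi$ thus changes ${\rm Tr}\,G_ZV$ by $O(k)$. It changes $G_ZV$ by $O(\sqrt k)$ in the Hilbert–Schmidt norm. Moreover,

$${\rm Tr}\,\Pi\Gamma\Pi V=N\sum_j{\rm Tr}\,\Gamma_{0j}V_{j0}+O(k).$$

The first two terms of Eq. (S7) are therefore affine in $N$ up to $o(1)$.

Identify vectors with step functions of step $k$. By Eq. (S1), $V$ converges in Hilbert–Schmidt norm to the kernel $(4\pi/v_c)U\mathcal V(y-y')U^T$ on $[0,x]$. A shift by any fixed number of layers has the same limit. Since $\Gamma_{0j}$ decays exponentially, $\Gamma$ may be replaced by $\sum_j\Gamma_{0j}$ at $k=0$.

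The function $\det_2$ is continuous in this norm and invariant under cyclic exchange of factors [15]. With Eq. (S2), we find

$$
{\det}_2(1+G_ZV)\to{\det}_2(1+\tilde{\boldsymbol\chi}\mathcal V)_{[0,x]},\qquad\tilde{\boldsymbol\chi}=\boldsymbol\chi-\frac{\boldsymbol\chi\hat z\hat z^T\boldsymbol\chi}{\mu}.
$$

**Evaluation.** We use the standard reduction for semiseparable kernels [16]. Put $\alpha_\pm=\tilde{\boldsymbol\chi}f_\pm/2$. The kernel is the sum of the rank-one kernel $\alpha_-f_-^Te^{y-y'}$ and a Volterra kernel $\mathcal W$. The former has trace proportional to $x$, and the latter has $\det_2(1+\mathcal W)=1$.

Solve $(1+\mathcal W)\psi=\alpha_-e^y$, and define

$$
Y_+(y)=\int_0^ye^{y'-y}f_+^T\psi\,dy',\qquad Y_-(y)=e^y\Big(1+\int_0^ye^{-y'}f_-^T\psi\,dy'\Big).
$$

The determinant is $Y_-(x)$ times the exponential of a linear function of $x$. We have $\psi=\alpha_-Y_--\alpha_+Y_+$. With $t_{\sigma\tau}=f_\sigma^T\alpha_\tau$, this gives

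$$
\frac{d}{dy}\begin{pmatrix}Y_+\\Y_-\end{pmatrix}=\begin{pmatrix}-1-t_{++}&t_{+-}\\-t_{-+}&1+t_{--}\end{pmatrix}\begin{pmatrix}Y_+\\Y_-\end{pmatrix},\qquad Y(0)=\begin{pmatrix}0\\1\end{pmatrix}.
$$

The coefficients are

$$t_{\pm\pm}=\tfrac12(c^2\tilde\chi_x-\tilde\chi_z)\pm\frac{ic\chi_s}{\mu},\qquad t_{\pm\mp}=\tfrac12(c^2\tilde\chi_x+\tilde\chi_z)\mp\frac{icg}{\mu},$$

where $\tilde\chi_x=\chi_x+(g^2-\chi_s^2)/\mu$ and $\tilde\chi_z=1-1/\mu$. Hence

$$
b:=1+\frac{t_{++}+t_{--}}2=\frac{\eta^2+c^2g^2+1}{2\mu},\qquad\lambda:=\sqrt{b^2-t_{+-}t_{-+}}=\frac\eta\mu .
$$

Therefore $|Y_-(x)|=\cosh\lambda x+(b/\lambda)\sinh\lambda x$. Since $(b-\lambda)/(b+\lambda)=R$, the logarithm of the modulus of the determinant is an affine function of $x$ plus

$$\Phi(x)=\ln(1-Re^{-2\lambda x}).$$

**Completion of the proof.** Choose $M$ with $kM\to x'>x$. The combination $F_N-2F_M+F_{2M-N}$ removes every affine term, so

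$$r_N-2r_M+r_{2M-N}\to\Phi(x)-2\Phi(x')+\Phi(2x'-x).$$

Letting $x'\to\infty$ and using Eq. (S5) gives $r_N\to\Phi(x)$.

Substitute $k=x/N$ in the integral of $r_N$. Equation (S5) permits dominated convergence. Since

$$\int_0^\infty x\,\Phi(x)\,dx=-\frac{{\rm Li}_3(R)}{4\lambda^2},$$

Eq. (4) follows.

*Pressure.* By Eq. (S6), the second difference of $E_{\rm Cas}$ is $O(N^{-4})$. The first difference therefore equals the mean slope on $[N,(1+\tau)N]$ up to $O(\tau N^{-3})$. Let $N\to\infty$ and then $\tau\to0$.

*Moment.* The bounds in Sec. II use only the lower bound on the Hermitian part of $X$. They persist for $H$ in a small complex disk, with $F_N$ defined by the trace in Eq. (S3). The functions $N^2E_{\rm Cas}$ are analytic and uniformly bounded there. Vitali's theorem then gives convergence of their derivatives.

*Temperature.* The identity

$$\ln\Big[2\sinh\frac{\omega}{2T}\Big]=\ln\frac\omega T+\sum_{n\ge1}\ln\Big[1+\frac{\omega^2}{(2\pi nT)^2}\Big]$$

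replaces the $\xi$ integral by the Matsubara sum. Equation (S5) dominates that sum as well. ∎

## IV. The field dependence

Set $\omega_M=1$ and write $\chi=\chi_z$. Equation (6) gives

$$\sqrt\mu\le\eta\le\mu,\qquad\lambda^{-2}=\frac{\mu}{1+c^2\chi}\ge1,\qquad\langle\lambda^{-2}\rangle=\sqrt\mu.$$

**Zero field.** Setting $h=0$ in the integrand gives $\lambda=1$ and $R=c^2/(4\xi^2+c^2)$. Then

$$\int_0^\infty\langle R^n\rangle\,d\xi=\frac{\beta_{n-1}}2,\qquad\beta_j=4^{-j}\binom{2j}{j}.$$

Using $\sum_{n\ge1}\beta_{n-1}y^n/n=2(1-\sqrt{1-y})$ and substituting $y=1-t^2$, we find

$$
32\pi^2A_0=\sum_{n\ge1}\frac{\beta_{n-1}}{n^3}=-4\int_0^1\frac{t\ln(1-t^2)}{1+t}\,dt=8-8\ln2+4\ln^22-\frac{\pi^2}3 .
$$

**Weak field.** Split the amplitude as

$$16\pi^2A=\int\langle{\rm Li}_3(R)\rangle\,d\xi+\int\langle(\lambda^{-2}-1){\rm Li}_3(R)\rangle\,d\xi.$$

For $\xi>\sqrt h$, the quantities $\eta-1$, $\lambda^{-2}-1$ and $|g|-1/\xi$ are all $O(h/\xi^2)$. The function ${\rm Li}_3(R)$ is bounded and is Lipschitz in $(\eta,cg)$. The first integral therefore differs from $16\pi^2A_0$ by $O(\sqrt h)$. The second receives $O(\sqrt h)$ from $\xi>\sqrt h$.

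For $\xi<\sqrt h$ we have

$$0\le\zeta(3)-{\rm Li}_3(R)\le\zeta(2)(1-R)\le\frac{4\zeta(2)}{\sqrt\mu}.$$

Up to $O(\sqrt h)$, the second integral is thus

$$
\zeta(3)\int_0^{\sqrt h}\sqrt{\frac{h}{h^2+\xi^2}}\,d\xi=\frac{\zeta(3)}2\sqrt h\,\ln\frac1h+O(\sqrt h).
$$

This proves Eq. (7).

**Strong field.** Up to a relative error $O(1/h)$, uniform in $\xi$, the integrand is

$$\langle R\rangle\simeq\frac{19}{128}\chi^2+\frac18g^2.$$

Both $\int\chi^2d\xi$ and $\int g^2d\xi$ equal $\pi/(4h)$. This proves Eq. (9). ∎

## V. The thin-film limit

Put $Y=(\hat a+\xi\hat\epsilon)^{-1}\mathcal N$. Normal ordering removes the term linear in $\omega_M$, so

$$e(\mathbf k,L)=\int_0^\infty\frac{d\xi}{2\pi}\ln|{\det}_2(1+\omega_MY)| .$$

Let $\phi_n$ be the normalized Neumann cosines, with $q_n=\pi n/L$ and eigenvalues $a_n=h+D(k^2+q_n^2)$.

**Terms beyond second order.** The remainder after the second-order term is the real part of

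$$\int_0^{\omega_M}\omega^2\,{\rm Tr}[(1+\omega Y)^{-1}Y^3]\,d\omega.$$

Because $0\le\mathcal N\le1$, we have

$$\|(1+\omega Y)^{-1}\|=\|1-\omega(\hat a+\xi\hat\epsilon+\omega\mathcal N)^{-1}\mathcal N\|\le1+\omega_M/h.$$

The remainder is therefore at most $C\sum_n(a_n^2+\xi^2)^{-3/2}$. This bound increases with $L$ and is integrable over $\xi$ and $\mathbf k$.

Rescale the film to unit thickness and let $L\to0$. Then $\mathcal N\to\hat z\hat z^T$ in norm, and $(\hat a+\xi\hat\epsilon)^{-1}$ converges in trace norm to its $n=0$ part. By dominated convergence, the integrated remainder tends to a constant, which cancels between $L$ and $L'$. Its bulk counterpart is $O(L)$.

**Second order.** In the circular basis, the terms with two poles in the same half of the $\xi$ plane integrate to zero. What remains is

$$
e^{(2)}=-\frac{\omega_M^2}8\sum_{n,m}\frac{|B_{nm}|^2}{a_n+a_m},\qquad B=1-(1+c^2)P\pm2cQ .\tag{S8}
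$$

Here $P$ has the kernel $(k/2)e^{-k|z-z'|}$, and $Q$ has the same kernel multiplied by ${\rm sgn}(z-z')$. The sign in $B$ is immaterial. The symbol of $B$ has modulus $(k_x^2+q^2)/(k^2+q^2)$, so $\|B\|\le1$.

We may set $h=0$ in the difference between $L$ and $L'$. To see this, put $\ell=\sqrt{D/h}$ and measure the errors in units of $\omega_M^2/D$.

- Since $B_{00}=1+O(kL)$, the $(0,0)$ term gives an error at most $C\int\min(1,kL)\,dk/[k(1+k^2\ell^2)]=O(L/\ell)$.
- Rows and columns of $B$ have norm at most 1. The other terms therefore give at most $C\ell^{-2}\sum_{n\ge1}q_n^{-2}=O(L^2/\ell^2)$.
- The bulk subtraction gives $O(L/\ell)$.

At $h=0$, the bulk-subtracted form of Eq. (S8) is $-\omega_M^2\,\mathcal S(kL)/(8Dk^2)$, where

$$
\mathcal S(x)=\sum_{n,m}\frac{|B_{nm}|^2}{u_n+u_m}-x\int\frac{dq}{2\pi}\frac{(c^2+q^2)^2}{2(1+q^2)^3},\qquad u_n=1+\Big(\frac{\pi n}x\Big)^2.
$$

As $x\to0$, the $(0,0)$ term tends to $1/2$ and the others vanish. Thus $\mathcal S(x)=1/2+O(x)$. Frullani's integral gives

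$$\kappa=\frac{1/2-\langle\mathcal S(\infty)\rangle}{16\pi}.\tag{S9}$$

It remains to compute $\mathcal S(\infty)$.

**Matrix elements.** Set $k=1$, $\alpha=1+c^2$ and $\nu_n=\phi_n(0)^2=(2-\delta_{n0})/x$. Direct integration gives

$$P\phi_n=u_n^{-1}\big[\phi_n-\tfrac12\phi_n(0)e^{-z}-\tfrac12\phi_n(x)e^{z-x}\big],\qquad Q=-\partial_zP.$$

The operator $P$ preserves parity and $Q$ reverses it. Omitting terms of order $e^{-x}$, we obtain

$$P_{nm}=\frac{\delta_{nm}}{u_n}-\frac{\sqrt{\nu_n\nu_m}}{u_nu_m}\qquad(n+m\text{ even}),$$

$$(u_n-u_m)Q_{mn}=\sqrt{\nu_n\nu_m}\;\frac{2u_nu_m-u_n-u_m}{u_nu_m}\qquad(n+m\text{ odd}),$$

$$\|Q\phi_n\|^2=u_n^{-2}\Big[u_n-1+\nu_n\Big(\frac2{u_n}-\frac74\Big)\Big].$$

As $x\to\infty$, a sum $\sum_nf(q_n)$ of an even function equals its bulk integral plus $f(0)/2+o(1)$. A weighted sum $\sum_n\nu_nf(q_n)$ tends to $\pi^{-1}\int_{\mathbb R}f\,dq$. A parity restriction halves a double sum.

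With $u=1+q^2$ and $u'=1+q'^2$, define

$$
m_j=\frac1\pi\int\frac{dq}{u^j},\qquad I_{ij}=\frac1{\pi^2}\iint\frac{dq\,dq'}{u^iu'^j(u+u')} .
$$

Then $m_1,\dots,m_4=1,\frac12,\frac38,\frac5{16}$. We also have

$$I_{i-1,j}+I_{i,j-1}=m_im_j,\qquad I_{0j}=\frac1\pi\int_{-\pi/4}^{\pi/4}\cos^{j-1}(2t)\,dt,$$

where the second formula follows by substituting $u'=1/\cos2t$. Hence

$$I_{11}=\frac12-\frac1\pi,\qquad I_{22}=\frac2{3\pi}-\frac18 .$$

**Summation.** The even-parity terms contribute

$$\mathcal S_{\rm even}=\frac{(1-\alpha)^2}4+\alpha(m_3-\alpha m_4)+\frac{\alpha^2}2I_{22}.$$

For the odd-parity terms, use

$$\frac1{u+u'}=\frac1{4u}+\frac1{4u'}-\frac{(u-u')^2}{4uu'(u+u')}.$$

The first two terms produce $\sum_n\|Q\phi_n\|^2/(2u_n)$, and the last is a convergent Riemann sum. Therefore

$$
\mathcal S_{\rm odd}=4c^2\Big[m_4-\frac78m_3-\frac18\big(4I_{11}-4m_2^2+2m_2m_3\big)\Big]=c^2\Big(\frac2\pi-\frac34\Big).
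$$

Adding the two contributions,

$$
\mathcal S(\infty)=\frac{1+8c^2+c^4}{3\pi}-\frac{9c^2+c^4}8,\qquad\langle\mathcal S(\infty)\rangle=\frac{43}{24\pi}-\frac{39}{64}.
$$

Substitution into Eq. (S9) proves Eq. (11). ∎

## VI. Remarks on stability

Suppose that the collinear state satisfies every exchange bond. The exchange Hessian is then nonnegative. By Sec. I, the Zeeman and dipolar parts have a norm bounded uniformly in $N$. Any easy-axis anisotropy exceeding that norm implies (S).

Now consider an isotropic ferrimagnet with $h>0$ and $\sum_{\rm cell}\sigma_iS_i>0$. Let the unfrustrated exchange have overall strength $J$. Assume that its bonds join any two spins in the same or adjacent cells by a path of bounded length within the film.

Put $\theta_i=\sigma_iu_i/\sqrt{S_i}$, normalized by $\sum_i|\theta_i|^2=1$. Let $d^2$ be the sum of $|\theta_i-\theta_j|^2$ over such pairs. Let $d_s^2$ be the weight of $\theta$ on the two outer layers. Summing differences across the film gives $d_s^2\le C(N^{-1}+d)$.

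The exchange energy is at least $\varepsilon Jd^2$. In the other terms, replacing $\theta$ by its cell average costs at most $Cd$. Extend that average by zero outside the film.

The bulk dipolar symbol is a nonnegative macroscopic term plus a smooth part. By isotropy, the Zeeman and dipolar symbol on cell-constant vectors at wave vector $\mathbf q$ is therefore at least $h\sum_{\rm cell}\sigma_iS_i-C|\mathbf q|$. This contributes at least $\varepsilon h-C(d+d_s)$. The remaining surface terms cost at most $C(d^2+d_s^2)$.

Since $d$ is bounded, the full quadratic form is at least

$$\varepsilon h+\varepsilon Jd^2-C\big(N^{-1/2}+d^{1/2}\big),$$

with constants independent of $J$. For sufficiently large $J$ and $N$, this exceeds $\varepsilon h/2$ for every $d$. Thus (S) holds at any given $h/\omega_M>0$ once the exchange is strong enough, including in the weak-field regime of Eq. (7). ∎
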